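\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand\E{\mathbb{E}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\SA{\mathscr A}
\newcommand\SF{\mathscr F}
\newcommand\SL{\mathscr L}
\newcommand\SR{\mathscr R}
\newcommand\one{\mathbf 1}
\newcommand\mequal{\overset{\mathrm m}{=}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Divergence formulae on arbitrary manifolds]{Divergence formulae for
diffusion semigroups\\ on arbitrary manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a formula for $P_T(\divv V)$, free of derivatives of the compactly
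supported vector field $V$, for every smooth elliptic diffusion on a manifold.
Completeness, non-explosion, curvature bounds and martingale hypotheses are
not required. The weight is a damped version of that of Thalmaier and
Thompson. Their undamped formula is shown to hold under one-sided bounds, and
to fail in general. We deduce a sharp Gaussian comparison, with rigidity, for
the logarithmic derivative of the heat kernel in the forward variable, and
find its optimal large-time bound under a negative lower Ricci bound.
\end{abstract}

\keywords{Diffusion semigroup, Heat kernel, Integration by parts,
Shift-Harnack inequality, Ricci curvature}
\subjclass[2020]{58J65, 60J60, 58J35}
\maketitle

\section*{Introduction}

Let $X_t$ be a diffusion with generator $L=\Delta+Z$ on an $n$-dimensional
Riemannian manifold $M$, with lifetime $\zeta$, minimal semigroup $P_t$ and
heat kernel $p_t(x,y)$. Bounds on $P_T(V(f))$ in terms of $f$ alone measure
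the regularity of $p_T$ in the \emph{forward} variable $y$. As F.-Y.~Wang
showed in \cite{Wang}, they lead to \emph{shift-Harnack} inequalities. Since
$V(f)=\divv(fV)-f\divv V$, such bounds follow from a formula for
$P_T(\divv V)$ in which $V$ is not differentiated. For $Z=0$, formulae of this
kind go back to \cite{Driver,DT,EL}. For general $Z$, Thalmaier and Thompson
\cite[Theorem~1.16]{TT} proved that
\begin{equation}\label{eq:TT}
P_T(\divv V)=\frac12\E\Big\langle V(X_T),/\!/_T\,\Theta_T\int_0^T
\big(\dot h_t-(\divv Z)(X_t)h_t\big)\Theta_t^{-1}dB_t\Big\rangle .
\end{equation}
Here $h$ is adapted with $h_0=0$ and $h_T=1$, the Brownian motion $B$ drives
$X$, and $/\!/$ is parallel transport. The process $\Theta$ solves
$\dot\Theta=-(\SR-\divv Z)\Theta$ along $X$, starting at the identity, where
$\SR=\Ric+(\nabla Z)^*$. Their theorem assumes that $M$ is complete, that $X$
does not explode, and that a certain local martingale is a true martingale.
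They verify the last two conditions when $\SR$ and $\divv Z$ are bounded on
both sides and $\Ric-\nabla Z$ is bounded below \cite[Lemma~1.14]{TT}. By
contrast, the formula for the \emph{backward} derivative can be localized, and
needs no assumptions \cite{Thalmaier,TW}. Our aim is a forward formula of the
same generality.

In Section~\ref{sec:one} we attach to each smooth function $c$ the solution of
\[
dY_t=-(\SR+c-\divv Z)Y_t\,dt+\big(\dot h_t+(c-\divv Z)h_t\big)\,dB_t
+2h_t\nabla c\,dt,\qquad Y_0=0,
\]
along $X$. For $c=0$ this is the weight in \eqref{eq:TT}. Our main result,
Theorem~\ref{thm:main}, provides for \emph{every} $M$ and $Z$ an explicit
damping function $c$ such that
\[
P_T(\divv V)=\tfrac12\E\big[\langle V(X_T),Y_T\rangle;\,T<\zeta\big]
\]
for all compactly supported $V$. Theorem~\ref{thm:undamped} shows that on a
complete manifold one may take $c=0$ as soon as $\SR$ is bounded below and
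$\divv Z$ is bounded above.

Our local martingale extends the one in \cite{TT}. A free damping parameter
also appears in the Euclidean score formulae of A.~Ni \cite{ANi}, which are
proved in discrete time and passed formally to the limit. The form of our $c$
is suggested by the time change in \cite{TW}. One can also localize the
forward derivative by applying backward formulae, such as those of
\cite{Thompson}, to the adjoint operator. That yields a functional of a
process started at $y$, whereas $Y$ is adapted to $X$ and serves for all $y$
at once.

Section~\ref{sec:two} concerns optimal estimates. Let $M$ be complete, let $G$
be a standard Gaussian vector in $\R^n$, and suppose that $\SR\ge K$ and that
$\divv Z$ is constant. We prove
\[
\int_M\Phi\big(|\nabla_y\log p_T(x,y)|\big)\,p_T(x,y)\vol(dy)
\le\E\,\Phi(\sigma_T|G|),\qquad\sigma_T^2=\frac K{e^{2KT}-1},
\]
for every non-decreasing convex $\Phi\ge0$. This is sharp for all $K$, $n$ and
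$T$. For $\Phi(r)=r^q$ with $q>1$, equality characterizes Ornstein--Uhlenbeck
processes on $\R^n$. A version for bounded $\divv Z$ gives shift-Harnack
inequalities with no upper bound on $\SR$. If $Z=0$ and $\Ric\ge-(n-1)$, we
further show that
\[
\big\|\nabla\log p_T(x,\cdot)\big\|_{L^q(p_T(x,\cdot))}\le n-1+C(n,q)\,T^{-1/2},
\]
where the constant $n-1$ cannot be lowered.

For $Z=0$ and $\Phi(r)=r^2$, the Gaussian comparison is a known bound on the
Fisher information; see \cite{LY,LNi,LZ}. Pointwise gradient estimates, as in
\cite{Kotschwar}, control higher moments with non-sharp constants. For the
backward derivative, a sharp Gaussian comparison along a Ricci flow was
obtained by Koirala \cite{Koirala}, building on Bamler \cite{Bamler}. That
argument treats one direction of the fixed space $T_xM$ at a time, which is
not possible in the forward variable. On $\R^n$ with Lipschitz drift, sharp
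shift-Harnack inequalities for translations are due to Altschuler and Chewi
\cite{AC}.

Section~\ref{sec:three} shows that the damping, a restriction on $V$ at
infinity, and some control of $\divv Z$ in the estimates are all needed. The
last example answers a question of \cite{AC} in the negative.

\section{Divergence Formulae}\label{sec:one}

\subsection{Preliminaries}

Throughout, $M$ is connected and without boundary, and $Z$ is smooth.
Completeness is assumed only where stated. Every smooth elliptic diffusion
generator has the form $L=\Delta+Z$ for a suitable metric. We write
$\square=\operatorname{trace}\nabla^2$ and
\[
\langle\SR v,v'\rangle=\Ric(v,v')+\langle v,\nabla_{v'}Z\rangle .
\]
Inequalities for endomorphisms refer to their quadratic forms.

Fix $T>0$ and a starting point $x$. Let $D_j$ be an exhaustion of $M$ by
smooth relatively compact domains containing $x$, with $D_j=M$ if $M$ is
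compact. The exit times $\tau_j$ increase to $\zeta$. Let $B$ be the
martingale part of the anti-development of $X$, so that
$dB^i\,dB^j=2\delta_{ij}\,dt$. We identify $T_{X_t}M$ with $T_xM$ by parallel
transport. In stochastic differentials, all fields are evaluated at $X_t$ and
$t<\zeta$. It\^o's formula for a time-dependent vector field then reads
\[
dW=\nabla_{dB}W+(\partial_t+\square+\nabla_Z)W\,dt .
\]
The symbol $\mequal$ means equality up to the differential of a local
martingale.

A \emph{control} is an adapted process $h$ with paths in $L^{1,2}([0,T];\R)$
such that $h_0=0$ and $h_T=1$. Given a control and $c\in C^\infty(M)$, put
\[
\gamma=c-\divv Z,\qquad\SA=\SR+\gamma,\qquad k_t=\dot h_t+\gamma(X_t)h_t,
\]
and define $Y$ by the linear equation
\begin{equation}\label{eq:Y}
dY_t=-\SA Y_t\,dt+k_t\,dB_t+2h_t\nabla c\,dt,\qquad Y_0=0 .
\end{equation}
Then
\begin{equation}\label{eq:Ysq}
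d|Y|^2=2k\langle Y,dB\rangle
+\big(2nk^2-2\langle\SA Y,Y\rangle+4h\langle\nabla c,Y\rangle\big)\,dt .
\end{equation}
The formula to be proved is
\begin{equation}\label{eq:F}
P_T(\divv V)(x)=\tfrac12\E\big[\langle V(X_T),Y_T\rangle;\,T<\zeta\big].
\end{equation}
For $c=0$ and $\zeta=\infty$ it is \eqref{eq:TT}, by variation of constants.

\subsection{Commutation formulae}\label{ss:comm}

Let $\SL=\square+\nabla_Z-\SA^*$, acting on vector fields.

\begin{lemma}\label{lem:comm}
For every smooth vector field $W$,
\[
\divv\SL W=(L-\gamma)\divv W-\langle\nabla c,W\rangle .
\]
\end{lemma}

\begin{proof}
We have $\SL W=(\square-\Ric)W+[Z,W]-\gamma W$. The first term has divergence
$\Delta\divv W$, by the Weitzenb\"ock formula. The second has divergence
$Z(\divv W)-W(\divv Z)$, and the third $-\gamma\divv W-W(c)+W(\divv Z)$.
\end{proof}

Suppose now that $\SA\ge-\lambda$ for a constant $\lambda\ge0$, and let $V$ be
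smooth and compactly supported. Every solution of $\partial_tW=\SL W$
satisfies
\begin{equation}\label{eq:Wsq}
(\partial_t-L)|W|^2=-2|\nabla W|^2-2\langle\SA W,W\rangle .
\end{equation}
For large $j$, let $W^j$ be the solution on $D_j$ with initial value $V$ and
zero boundary values. The maximum principle gives
$|W^j_t|^2\le e^{2\lambda t}P_t|V|^2$. By interior parabolic estimates, a
subsequence converges smoothly on compact subsets of $[0,\infty)\times M$. We
denote the limit by $W$ and put $\beta_t=\divv W_t$. Thus
\begin{equation}\label{eq:W}
\begin{gathered}
\partial_tW=\SL W,\qquad W_0=V,\qquad|W_t|^2\le e^{2\lambda t}P_t|V|^2,\\
\partial_t\beta=(L-\gamma)\beta-\langle\nabla c,W\rangle .
\end{gathered}
\end{equation}

\begin{prop}\label{prop:N}
The process
\[
N_t=h_t\,\beta_{T-t}(X_t)-\tfrac12\langle W_{T-t}(X_t),Y_t\rangle,
\qquad t\le T,\ t<\zeta,
\]
is a local martingale with $N_0=0$.
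\end{prop}

\begin{proof}
By \eqref{eq:W},
\begin{align*}
d(h_t\beta_{T-t})&\mequal
\big(k_t\beta_{T-t}+h_t\langle\nabla c,W_{T-t}\rangle\big)\,dt,\\
dW_{T-t}&=\nabla_{dB}W_{T-t}+\SA^*W_{T-t}\,dt .
\end{align*}
In the differential of $\langle W_{T-t},Y_t\rangle$ the terms containing $\SA$
cancel, and the covariation is $2k_t\beta_{T-t}\,dt$. The drift is therefore
twice that of $h_t\beta_{T-t}$.
\end{proof}

Formula \eqref{eq:F} says that $\E[N_T;T<\zeta]=0$. Whenever
$N_{t\wedge\tau_j}$ is a true martingale, we have
\begin{equation}\label{eq:stop}
\E[N_T;\,T<\tau_j]=-\E[N_{\tau_j};\,\tau_j\le T].
\end{equation}
The task is to make the right-hand side vanish in the limit.

\subsection{A formula on arbitrary manifolds}

Call a smooth function $\phi\colon M\to(0,1]$ \emph{admissible} if
$\{\phi\ge\varepsilon\}$ is compact for each $\varepsilon>0$ and
\[
|\nabla\phi|\le1,\qquad\phi|L\phi|\le1,\qquad\phi^2|\divv Z|\le1,
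\qquad\phi^2\SR\ge-1 .
\]
Admissible functions always exist. Indeed, take a locally finite partition of
unity $(\chi_i)_{i\ge1}$ with compact supports, and choose $\varepsilon_i>0$
such that
\[
\varepsilon_i\big((1+|\divv Z|+|\SR|)\chi_i+|\nabla\chi_i|+|L\chi_i|\big)
\le2^{-i}.
\]
Then $\phi=\sum_i\varepsilon_i\chi_i$ is admissible.

In this subsection $\phi$ is admissible and $c=40\phi^{-2}$. Consequently
\begin{equation}\label{eq:bounds}
0\le\gamma\le41\phi^{-2},\quad\SA\ge38\phi^{-2},\quad
|\nabla c|\le80\phi^{-3},\quad L\phi^i\le i^2\phi^{i-2}\ \ (i\ge1).
\end{equation}

\begin{lemma}\label{lem:moment}
There is a constant $C_n$ such that, for all $j$ and all stopping times
$\tau\le T\wedge\tau_j$,
\[
\E\big[\phi^4(X_\tau)|Y_\tau|^2\big]\le C_n\,\E\int_0^T(h_t^2+\dot h_t^2)\,dt .
\]
\end{lemma}

\begin{proof}
The covariation of $\phi^4(X)$ and $|Y|^2$ is
$16\phi^3k\langle\nabla\phi,Y\rangle\,dt$. Put $r=\phi|Y|$. By \eqref{eq:Ysq}
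and \eqref{eq:bounds}, the drift of $\phi^4|Y|^2$ is at most
\[
(16-76)r^2+\big(320|h|+16\phi^2|k|\big)r+2n\phi^4k^2 .
\]
Since $\phi^2|k|\le|\dot h|+41|h|$, this is at most $C_n(h^2+\dot h^2)$. As
$\phi^4|Y|^2\ge0$, the claim follows by localization and Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:decay}
There is a constant $C$, depending on $V$, such that $|W_t|\le C\phi^3$ and
$|\beta_t|\le C\phi^2$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $H=\partial_t-L+36\phi^{-2}$, so that $H\phi^6\ge0$. By \eqref{eq:Wsq} we
have $H|W^j|^2\le0$. The maximum principle on $D_j$ gives
$|W^j|^2\le\phi^6\sup(\phi^{-6}|V|^2)$, and the first bound follows.

For the second we use Bernstein's method. Since $\beta^2\le n|\nabla W|^2$,
equations \eqref{eq:Wsq}, \eqref{eq:W} and \eqref{eq:bounds} give
\begin{align*}
(\partial_t-L)|W|^2&\le-\tfrac2n\beta^2-76\phi^{-2}|W|^2,\\
(\partial_t-L)\beta^2&\le-2|\nabla\beta|^2+160\phi^{-3}|W||\beta| .
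\end{align*}
On the relatively compact set $\{\phi>\varepsilon\}$ put
$\psi=\phi-\varepsilon$. As $0<\psi\le\phi$ there,
\begin{align*}
(\partial_t-L)(\psi^2\beta^2)
&\le-2\psi^2|\nabla\beta|^2+160\phi^{-1}|W||\beta|+2\beta^2
+8\psi|\beta||\nabla\beta|\\
&\le90\beta^2+80\phi^{-2}|W|^2 .
\end{align*}
Hence $F=\psi^2\beta^2+63n|W|^2$ satisfies
\[
(\partial_t-L)F\le-36\beta^2-36\cdot63n\,\phi^{-2}|W|^2\le-36\phi^{-2}F,
\]
that is, $HF\le0$. At $t=0$, and on $\{\phi=\varepsilon\}$ by the first bound,
we have $F\le C'\phi^6$ with $C'$ independent of $\varepsilon$. By the maximum
principle this holds throughout $\{\phi>\varepsilon\}$. Now let
$\varepsilon\downarrow0$.
\end{proof}

\begin{thm}\label{thm:main}
Let $M$ be any connected Riemannian manifold and $Z$ any smooth vector field.
Let $\phi$ be admissible, let $c=40\phi^{-2}$, and let $h$ be a control with
$\E\int_0^T\dot h_t^2\,dt<\infty$, for example $h_t=t/T$. Then
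\begin{equation}\label{eq:L2}
\E\big[\phi^4(X_T)|Y_T|^2;\,T<\zeta\big]
\le C_n\,\E\int_0^T(h_t^2+\dot h_t^2)\,dt,
\end{equation}
and
\[
P_T(\divv V)(x)=\tfrac12\E\big[\langle V(X_T),Y_T\rangle;\,T<\zeta\big]
\]
for every smooth vector field $V$ such that $\phi^{-2}|V|$ and $\divv V$ are
bounded. In particular, the formula holds for all smooth $V$ of compact
support.
\end{thm}

\begin{proof}
Lemma~\ref{lem:moment} and monotone convergence give \eqref{eq:L2}. Suppose
first that $V$ has compact support. By Lemma~\ref{lem:decay},
\[
|N_t|\le C\phi(X_t)\big(|h_t|+\phi^2(X_t)|Y_t|\big).
\]
By Lemma~\ref{lem:moment} and $\sup|h|\in L^2$, the last factor is bounded in
$L^2$, uniformly over $j$ and stopping times $\tau\le T\wedge\tau_j$. Hence
$N_{t\wedge\tau_j}$ is a martingale, and the right-hand side of
\eqref{eq:stop} is $O(\sup_{\partial D_j}\phi)$. This tends to zero because
the sets $\{\phi\ge\varepsilon\}$ are compact. The left-hand side tends to
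$\E[N_T;T<\zeta]$, by \eqref{eq:L2} and dominated convergence. This proves
\eqref{eq:F}.

For general $V$, apply this to $\chi(\phi/\varepsilon)V$, where $\chi$ is
smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. We have
$|\langle\nabla(\chi(\phi/\varepsilon)),V\rangle|\le C\varepsilon$, so
\eqref{eq:L2} allows us to let $\varepsilon\downarrow0$.
\end{proof}

\begin{cor}\label{cor:log}
In the setting of Theorem~\ref{thm:main}, for smooth $f$ and smooth compactly
supported $V$,
\[
P_T(V(f))(x)=\E\Big[f(X_T)\Big(\tfrac12\langle V(X_T),Y_T\rangle
-(\divv V)(X_T)\Big);\,T<\zeta\Big].
\]
Moreover, for almost every $y\in M$,
\begin{equation}\label{eq:log}
\nabla_y\log p_T(x,y)=-\tfrac12\E[Y_T\mid X_T=y].
\end{equation}
\end{cor}

\begin{proof}
For the first claim apply \eqref{eq:F} to $fV$. For the second, compare
\eqref{eq:F} with
$P_T(\divv V)(x)=-\int\langle V,\nabla p_T(x,\cdot)\rangle\,d\vol$.
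\end{proof}

\subsection{The undamped formula}

In this subsection $M$ is complete, $\SR\ge K$ and $\divv Z\le b$ for
constants $K$ and $b$, and $c=0$. Then $\SA\ge-\lambda$ with
$\lambda=(b-K)_+$, so Subsection~\ref{ss:comm} applies.

\begin{lemma}\label{lem:dual}
We have $|\beta_t|\le e^{bt}P_t|\divv V|$.
\end{lemma}

\begin{proof}
Let $\hat P_t$ be the minimal semigroup of $\hat L=\Delta-Z$. The condition
$\SR\ge K$ is the Bakry--\'Emery curvature bound for $\hat L$. Hence the
$\hat L$-diffusion does not explode, and
$|\nabla\hat P_tf|\le e^{-Kt}\|\nabla f\|_\infty$ for $f\in C_c^\infty(M)$;
see \cite[Chapter~2]{Wangbook}.

The formal adjoint of $\SL$ is $\SL^*=\square-\nabla_Z-\SR$, and
$\nabla\hat L=\SL^*\nabla$. Construct a solution of $\partial_tU=\SL^*U$,
$U_0=\nabla f$, from Dirichlet solutions $U^j$ as in Subsection~\ref{ss:comm},
along a further subsequence. The function $e=|U_t-\nabla\hat P_tf|^2$ is
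bounded on finite time intervals, vanishes at $t=0$, and satisfies
$(\partial_t-\hat L)e\le-2Ke$. By It\^o's formula and non-explosion, $e=0$.

Green's formula on $D_j$ gives
$\int\langle W^j_t,\nabla f\rangle=\int\langle V,U^j_t\rangle$. In the limit,
\[
\int f\beta_t=-\int\langle V,\nabla\hat P_tf\rangle=\int(\divv V)\,\hat P_tf .
\]
The formal adjoint of $\hat L$ is $L+\divv Z$. By the same exhaustion, the
adjoint of $\hat P_t$ is the corresponding minimal Feynman--Kac semigroup.
Therefore
\[
\beta_t=\E\Big[(\divv V)(X_t)\exp\Big(\int_0^t(\divv Z)(X_s)\,ds\Big);\,
t<\zeta\Big],
\]
which implies the claim.
\end{proof}

To avoid upper curvature bounds we estimate $Y$ from its equation, and never
estimate $\Theta^{-1}$. The use of Lenglart's inequality for this purpose
follows \cite{BB}.

\begin{thm}\label{thm:undamped}
Suppose $M$ is complete, $\SR$ is bounded below and $\divv Z$ is bounded
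above. Let $c=0$, and let $h$ be a control with
$\E\big(\int_0^{T\wedge\zeta}k_t^2\,dt\big)^{1/2}<\infty$. Then $\sup_t|Y_t|$
is integrable, \eqref{eq:F} holds for all bounded smooth $V$ with bounded
divergence, and \eqref{eq:log} holds.
\end{thm}

\begin{proof}
By \eqref{eq:Ysq}, $\E[e^{-2\lambda\tau}|Y_\tau|^2]\le2n\E\int_0^\tau k^2dt$
for stopping times $\tau\le T\wedge\tau_j$. Lenglart's inequality
\cite[Proposition~IV.4.7]{RY}, with exponent $1/2$, and monotone convergence
give
\[
\E\sup_t|Y_t|\le3\sqrt{2n}\,e^{\lambda T}\,
\E\Big(\int_0^{T\wedge\zeta}k_t^2\,dt\Big)^{1/2}.
\]
Also $h_t=\int_0^t\exp\big(\int_s^t\divv Z\big)k_s\,ds$. So
$\Xi=\sup_t(|h_t|+|Y_t|)$ is integrable, the suprema being over $t\le T$,
$t<\zeta$.

Let $V$ have compact support and put $g=|V|^2+(\divv V)^2$. By \eqref{eq:W}
and Lemma~\ref{lem:dual},
\[
|N_t|\le C\,\Xi\,\big(P_{T-t}g(X_t)\big)^{1/2}.
\]
In particular \eqref{eq:stop} holds. The variables
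$\one_{\{\tau_j\le T\}}P_{T-\tau_j}g(X_{\tau_j})$ are uniformly bounded. By
the strong Markov property their means are $\E[g(X_T);\tau_j\le T<\zeta]$,
which tend to zero. Dominated convergence in \eqref{eq:stop} now gives
\eqref{eq:F}, and \eqref{eq:log} follows as before. For general $V$, use
compactly supported cut-offs $\chi_i\uparrow1$ with
$\|\nabla\chi_i\|_\infty\to0$, which exist by completeness.
\end{proof}

\section{Estimates in the Forward Variable}\label{sec:two}

In this section $M$ is complete. We write
\[
\mu_t=p_t(x,\cdot)\vol,\qquad w_t=|\nabla\log p_t(x,\cdot)| .
\]
Bounds on $w_T$ translate into bounds on $P_T(\divv V)$, since
$|P_T(\divv V)(x)|\le\int|V|\,w_T\,d\mu_T$ for compactly supported $V$.

\subsection{Gaussian comparison}

\begin{thm}\label{thm:gauss}
Suppose $\SR\ge K$ and $a\le\divv Z\le a+\omega$ for constants $K,a,\omega$,
where $\omega=0$ or $K\le0$. Put $\kappa=K-\omega$ and
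$\sigma_T^{-2}=2\int_0^Te^{2\kappa s}ds$. Then, for every non-decreasing
convex $\Phi\colon[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:gauss}
\int_M\Phi(w_T)\,d\mu_T\le\E\,\Phi(\sigma_T|G|).
\end{equation}
\end{thm}

\begin{proof}
By monotone approximation we may assume that $\Phi$ has polynomial growth.
Take $c=0$ and
\[
\ell_t=2\sigma_T^2\int_0^te^{2\kappa(T-s)}ds,\qquad
h_t=e^{-a(T-t)}\ell_t,\qquad S_t=\tfrac12e^{a(T-t)}Y_t .
\]
Then $h$ is a control to which Theorem~\ref{thm:undamped} applies. With
$\eta=\divv Z-a\in[0,\omega]$,
\begin{equation}\label{eq:S}
dS=-(\SR-\eta)S\,dt+\tfrac12(\dot\ell-\eta\ell)\,dB .
\end{equation}
We have $\ell_t/\dot\ell_t=\int_0^te^{2\kappa s}ds$. If $\omega>0$ then
$\kappa\le-\omega$, so this ratio is at most $1/(2\omega)$. In all cases,
therefore, $0\le\dot\ell-\eta\ell\le\dot\ell$.

We compare $S$ with a Gaussian process, in the manner of \cite{Hajek}. For
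$z\in\R^n$ set
\[
v(t,z)=\E\,\Phi\big(|e^{-\kappa(T-t)}z+s_tG|\big),\qquad
s_t^2=\frac12\int_t^Te^{-2\kappa(T-r)}\dot\ell_r^2\,dr .
\]
Then $s_0=\sigma_T$. The function $v$ is continuous, and for $t<T$ it is a
smooth solution of
\[
\partial_tv-\kappa\langle z,\nabla v\rangle+\tfrac14\dot\ell^2\Delta v=0 .
\]
It is convex and radial in $z$. Hence $\Delta v\ge0$, and $\nabla v=\theta z$
with $\theta=\theta(t,z)\ge0$. By \eqref{eq:S}, the drift of $v(t,S_t)$ is at
most
\[
-\theta\langle(\SR-\eta-\kappa)S,S\rangle
\le-\theta\langle(\SR-K)S,S\rangle\le0 .
\]
As $v\ge0$, localization and Fatou's lemma yield
\begin{equation}\label{eq:defect}
\E[\Phi(|S_T|);\,T<\zeta]
+\E\int_0^{T\wedge\zeta}\theta\langle(\SR-K)S,S\rangle\,dt
\le v(0,0)=\E\,\Phi(\sigma_T|G|).
\end{equation}
By \eqref{eq:log}, $\nabla_y\log p_T(x,y)=-\E[S_T\mid X_T=y]$. Jensen's
inequality completes the proof.
\end{proof}

For example, if $Z=0$ and $\Ric\ge0$, then for all $q\ge1$
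\[
T^{q/2}\int_M|\nabla_y\log p_T(x,y)|^q\,p_T(x,y)\vol(dy)
\le\frac{\Gamma((n+q)/2)}{\Gamma(n/2)} .
\]

\begin{thm}\label{thm:rigid}
Let $\omega=0$. If $M=\R^n$ and $Z(y)=Ky+Ay+z_0$ with $A$ skew-symmetric, then
equality holds in \eqref{eq:gauss} for all $x$, $T$ and $\Phi$. Conversely,
suppose equality holds for one $x$, one $T$ and $\Phi(r)=r^q$ with one $q>1$.
Then $(M,Z)$ is of this form, up to isometry.
\end{thm}

\begin{proof}
For such $(M,Z)$ the measure $\mu_T$ is Gaussian with covariance
$\sigma_T^{-2}\,\mathrm{id}$, which gives equality.

Conversely, equality in Jensen's inequality and strict convexity show that
$S_T$ is a function of $X_T$ on $\{T<\zeta\}$. Fix $t\in(0,T)$. By
\eqref{eq:S}, $S_T=JS_t+\Lambda$, where the isomorphism
$J\colon T_{X_t}M\to T_{X_T}M$ and the vector $\Lambda$ depend only on
$X|_{[t,T]}$. Thus, on $\{T<\zeta\}$, the vector $S_t\in T_{X_t}M$ is
determined both by $X|_{[0,t]}$ and by $X|_{[t,T]}$. Under
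$\P(\,\cdot\mid T<\zeta)$ these paths are conditionally independent given
$X_t$. So $S_t$ is a function of $X_t$ on $\{T<\zeta\}$. As $P_{T-t}1>0$, the
same is true on $\{t<\zeta\}$.

Formula \eqref{eq:log} at time $t$, with control $h/h_t$, identifies this
function:
\[
S_t=-\ell_t\,\nabla\log p_t(x,\cdot)(X_t).
\]
By continuity this holds for all $0<t<T\wedge\zeta$ simultaneously. Comparing
martingale parts, and using $p_t>0$, we find
$\nabla^2\log p_t(x,\cdot)=-\sigma_t^2\,\mathrm{id}$ on $M$. A complete
manifold carrying a function whose Hessian is a non-zero constant multiple of
the metric is Euclidean \cite{Tashiro}. Hence $M=\R^n$, and
$S_t=\ell_t\sigma_t^2(X_t-y_t)$ for some points $y_t$.

The integral in \eqref{eq:defect} must also vanish, and $\theta>0$ for
$z\ne0$ by strict convexity of $v$. So for some $t$ and all $y$,
\[
\big\langle(\nabla Z(y)-K)(y-y_t),\,y-y_t\big\rangle=0 .
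\]
Letting $y\to y_t$ along rays shows that the symmetric part of $\nabla Z-K$
vanishes at $y_t$. This symmetric part is non-negative and has constant trace,
so it vanishes everywhere. Thus $Z-Ky$ is a Killing field of $\R^n$.
\end{proof}

\subsection{The optimal constant for large times}

Let $Z=0$, $m=n-1\ge1$ and $\Ric\ge-m$. As $T\to\infty$,
Theorem~\ref{thm:gauss} bounds $\|w_T\|_{L^q(\mu_T)}$ by $\sqrt m\,\|G\|_q$,
which exceeds $m$ for $q\ge2$. The extremals above have a drift, and without
drift the correct constant turns out to be $m$. This is the constant in the
sharp form of Yau's gradient estimate for positive harmonic functions
\cite{LW}, whose Bochner computation we adapt. In this subsection constants
depend only on $n$ and $q$.

\begin{lemma}\label{lem:time}
For $q\ge2$ and $t\ge1$ we have
$\|\partial_t\log p_t(x,\cdot)\|_{L^q(\mu_t)}\le Ct^{-1/2}$.
\end{lemma}

\begin{proof}
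We use the standard Gaussian bounds \cite{LY,Sturm,Grig95}. For $s\in[1,2]$
and $\varepsilon\in(0,1)$, with $d=d(x,y)$ and $C_\varepsilon$ depending only
on $n$ and $\varepsilon$,
\[
p_s(x,y)\ge\frac{e^{-(1+\varepsilon)d^2/4s}}{C_\varepsilon\vol B(x,1)},\qquad
|\partial_sp_s(x,y)|\le
\frac{C_\varepsilon\,e^{-(1-\varepsilon)d^2/4s}}{\vol B(x,1)} .
\]
Take $\varepsilon=1/(4q)$. Volume comparison then gives
$\int|\partial_sp_s|^qp_s^{1-q}\,d\vol\le C$, uniformly in $x$. Since
$P_s1=1$, we also have $\int\partial_sp_s\,d\vol=0$.

Now we average, as in Stam's treatment of Fisher information \cite{Stam}. Let
$I=\lfloor t\rfloor$, $s=t/I$ and
$\xi_i=(\partial_s\log p_s)(X_{(i-1)s},X_{is})$ for $1\le i\le I$. These are
martingale differences, bounded in $L^q$. Burkholder's inequality gives
$\|\sum_i\xi_i\|_q\le C\sqrt I$. For $g\in C_c^\infty(M)$, the Markov property
gives
\[
\E[\xi_i\,g(X_t)]
=P_{(i-1)s}\Big(\frac d{dr}\Big|_{r=s}P_rP_{t-is}g\Big)(x)
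=P_t\Delta g(x)=\int g\,\partial_tp_t(x,\cdot)\,d\vol .
\]
Hence $(\partial_t\log p_t)(x,X_t)=\E[I^{-1}\sum_i\xi_i\mid X_t]$, and the
claim follows.
\end{proof}

\begin{thm}\label{thm:large}
Suppose $n\ge2$, $Z=0$ and $\Ric\ge-(n-1)\alpha^2$ with $\alpha\ge0$. Then for
all $q\ge1$ and $T>0$,
\[
\big\|(w_T-(n-1)\alpha)_+\big\|_{L^q(\mu_T)}\le C(n,q)\,T^{-1/2}.
\]
On hyperbolic space of curvature $-\alpha^2$ one has
$\|w_T\|_{L^q(\mu_T)}\ge(n-1)\alpha$ for all $q$ and $T$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:gauss} covers $\alpha=0$. Otherwise we rescale so that
$\alpha=1$. Theorem~\ref{thm:gauss} then covers $T\le1$, and bounds each
moment of $w_t$ uniformly for $t\ge1$. We may assume $q\ge6$.

Put $u=p_t(x,\cdot)$, $f=\log u$, $w=|\nabla f|$, $z=(w-m)_+$ and
$\mathcal D=\partial_t-\Delta-2\langle\nabla f,\nabla\,\cdot\,\rangle$. Write
$\dot f=\partial_tf=\Delta f+w^2$. Where $w>0$, choose an orthonormal frame
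with $e_1=\nabla f/w$. Then $|f_{11}|\le|\nabla w|$, and
\[
|\nabla^2f|^2-|\nabla w|^2\ge\frac{(\Delta f-f_{11})^2}m
\ge\frac{w^4-2w^2(|\dot f|+|\nabla w|)}m .
\]
Bochner's formula reads
$w\,\mathcal Dw=|\nabla w|^2-|\nabla^2f|^2-\Ric(\nabla f,\nabla f)$. Where
$z>0$ we have $w^2-m^2\ge zw$, and so
\[
\mathcal Dw\le\frac wm\big(-zw+2|\nabla w|+2|\dot f|\big).
\]
Apply $2zwr\le\frac14z^2w^2+4r^2$ with $r=|\nabla w|$ and with $r=|\dot f|$.
This gives
\begin{align*}
\mathcal Dz^q&\le\frac qm\,z^{q-2}\Big(-\frac12z^2w^2+4\dot f^2\Big)
-q\Big(q-1-\frac4m\Big)z^{q-2}|\nabla w|^2\\
&\le-z^q+C|\dot f|^q-qz^{q-2}|\nabla w|^2 .
\end{align*}
The last step uses $w^2\ge m$ on $\{z>0\}$, $q\ge6$ and Young's inequality.

We have $(\partial_t-\Delta)(uz^q)=u\,\mathcal Dz^q$. For a compactly
supported cut-off $0\le\chi\le1$,
\[
|\langle\nabla\chi^2,\nabla(uz^q)\rangle|
\le q\chi^2z^{q-2}|\nabla w|^2u+\big(q|\nabla\chi|^2+2|\nabla\chi|w\big)z^qu .
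\]
Integrating by parts and applying Lemma~\ref{lem:time}, we obtain for $t\ge1$
\[
\frac d{dt}\int\chi^2z^q\,d\mu_t\le-\int\chi^2z^q\,d\mu_t+Ct^{-q/2}
+C\big(\|\nabla\chi\|_\infty+\|\nabla\chi\|_\infty^2\big).
\]
Integrate in time, and let $\chi\uparrow1$ with $\|\nabla\chi\|_\infty\to0$.
Then
\[
\int z^q\,d\mu_T\le Ce^{-T}+C\int_1^Te^{-(T-t)}t^{-q/2}\,dt\le CT^{-q/2}.
\]
On hyperbolic space, the gradient $V$ of a Busemann function has $|V|=1$ and
$\divv V=m$. Hence $m=P_T(\divv V)(x)\le\int w_T\,d\mu_T$, by
Theorem~\ref{thm:undamped}.
\end{proof}

For $Z=0$ and $K\ne0$, one may ask whether the space form is the exact
maximizer of $\int\Phi(w_T)\,d\mu_T$ at each finite time. We have not settled
this.

\subsection{Shift-Harnack inequalities}

\begin{cor}\label{cor:harnack}
Assume the hypotheses of Theorem~\ref{thm:gauss}. Let $V$ be a bounded smooth
vector field with bounded divergence and flow $F_s$. Put
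$E=\|\divv V\|_\infty+\sqrt n\,\sigma_T\|V\|_\infty$. Then for $q>1$ and
bounded measurable $f\ge0$,
\[
(P_Tf)^q\le P_T(f^q\circ F_1)\,
\exp\Big(\frac q{q-1}\Big(\frac12\sigma_T^2\|V\|_\infty^2+E\log q\Big)\Big).
\]
\end{cor}

\begin{proof}
Write $\mu=\mu_T$ and $\Ent g=\int g\log(g/\mu(g))\,d\mu$. By \eqref{eq:gauss}
and Gaussian concentration,
$\log\mu(e^{rw_T})\le r\sqrt n\,\sigma_T+r^2\sigma_T^2/2$ for $r\ge0$. Let
$g>0$ be smooth and constant outside a compact set.
Theorem~\ref{thm:undamped}, applied to $gV$, gives
$|\mu(V(g))|\le\mu\big(g(|\divv V|+|V|w_T)\big)$. By the entropy inequality,
for all $\delta>0$,
\[
|\mu(V(g))|\le\delta\Ent g
+\Big(E+\frac{\sigma_T^2\|V\|_\infty^2}{2\delta}\Big)\mu(g).
\]
We now follow \cite[Proposition~2.3]{Wang}. By approximation, assume $f$ is of
the same type as $g$. Put $\nu=1+(q-1)s$, $g=f^\nu\circ F_s$ and
$\delta=(q-1)/\nu$. Then
\[
\frac d{ds}\,\frac{\log\mu(g)}\nu=\frac{\delta\Ent g+\mu(V(g))}{\nu\,\mu(g)}
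\ge-\frac E\nu-\frac{\sigma_T^2\|V\|_\infty^2}{2(q-1)} .
\]
Integration over $s\in[0,1]$ gives the result.
\end{proof}

For $\omega=0$ the coefficient of $\|V\|_\infty^2$ is optimal, as large
translations of the Gaussian measures in Theorem~\ref{thm:rigid} show.

\section{Counterexamples}\label{sec:three}

\subsection{The damping is needed}

No choice of $h$ makes \eqref{eq:TT} valid in general, even for Brownian
motion and compactly supported $V$.

\begin{thm}\label{thm:counter}
There is a complete $3$-manifold, with non-explosive Brownian motion, on which
the weight with $Z=0$ and $c=0$ satisfies
\[
\E\big[|Y_T|\,\one_O(X_T)\big]=\infty
\]
for every $x$, every $T>0$, every control $h$ and every non-empty open set
$O$.
\end{thm}

\begin{proof}
Remove from a closed hyperbolic $3$-manifold $\Sigma$ a closed ball, so small
that the remaining domain $\Omega$ has first Dirichlet eigenvalue at most
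$1/2$. This is possible because points have zero capacity. Give $\R^3\#\Sigma$
a metric which is Euclidean outside the unit ball, and such that the compact
piece replacing this ball contains $\Omega$ isometrically. To obtain $M$,
replace for each $j\ge1$ the ball in $\R^3$ with centre $(10j,0,0)$ and radius
$j^{-2}$ by this piece, scaled by $j^{-2}$. Then $M$ is complete and has cubic
volume growth, so Brownian motion does not explode
\cite[Theorem~11.8]{Grigbook}.

Let $\rho$ be the largest eigenvalue of $\Ric$, and define the semigroup
\[
Q_tf=\E\Big[f(X_t)\exp\Big(-\frac12\int_0^t\rho(X_s)\,ds\Big)\Big],
\qquad f\ge0 .
\]
We claim that $Q_t\one_O(y)=\infty$ for all $t>0$ and $y\in M$. Take $j$ large
and put $r=j^{-2}$. The constants below do not depend on $j$. Let $\Omega_j$
be the $j$th copy of $\Omega$, and $z_j$ the copy of a fixed point of
$\Omega$. Join $y$ to $z_j$, and $z_j$ to a fixed point of $O$, by curves of
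length at most $Cj$ which stay at distance at least $1$ from the pieces of
index greater than $j$.

Near these curves, the metric rescaled so that $r$ becomes the unit of length
has bounded curvature and injectivity radius bounded below, uniformly in $j$.
So for a small fixed $\delta>0$ there is $c_0\in(0,1)$ such that
\begin{equation}\label{eq:step}
Q_{r^2}\one_{B(y'',\delta r)}\ge c_0\one_{B(y',\delta r)}
\end{equation}
whenever $y',y''$ lie on the curves and $d(y',y'')\le\delta r$. Travelling
along both curves takes at most $Cj^3$ such steps, and so time at most $C/j$.

Let $\psi$ be the Dirichlet ground state of $\Omega_j$, with maximum $1$ and
extended by zero. On $\Omega_j$ we have $-\rho/2=r^{-2}$, so
$Q_s\psi\ge e^{s/(2r^2)}\psi$. Put $B_j=B(z_j,\delta r)$. By scaling,
$Q_{r^2}\one_{B_j}\ge c_1\psi$ and $\psi\ge c_1\one_{B_j}$ for some $c_1>0$.
Hence
\[
Q_s\one_{B_j}\ge c_2\,e^{s/(2r^2)}\one_{B_j},\qquad s\ge r^2 .
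\]
Use this between the two chains of steps \eqref{eq:step}, for the remaining
time $s\ge t/2$. We obtain
\[
Q_t\one_O(y)\ge c_2\,c_0^{Cj^3}e^{tj^4/4},
\]
and the claim follows as $j\to\infty$.

Now $dY=-\Ric(Y)\,dt+\dot h\,dB$. There is $s<T$ with $\P(Y_s\ne0)>0$, since
otherwise $\int_0^T\dot h^2dt=0$. Work on the event $\{Y_s\ne0\}$. The
function $|z|^{-1}$ is harmonic on $\R^3\setminus\{0\}$, so
\[
H_t=|Y_t|^{-1}\exp\Big(-\int_s^t\rho(X_u)\,du\Big),\qquad t\ge s,
\]
is a positive local supermartingale up to the first zero of $Y$. Its paths are
therefore bounded, so no such zero occurs, and
$\E[H_T\mid\SF_s]\le|Y_s|^{-1}$. By the Cauchy--Schwarz inequality,
\[
\infty=\big(Q_{T-s}\one_O(X_s)\big)^2
=\E\big[H_T^{1/2}|Y_T|^{1/2}\one_O(X_T)\bigm|\SF_s\big]^2
\le\frac{\E[|Y_T|\one_O(X_T)\mid\SF_s]}{|Y_s|}.\qedhere
\]
\end{proof}

\subsection{Bounded vector fields}

Theorem~\ref{thm:main} cannot be extended to all bounded $V$, whatever weight
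is used.

\begin{prop}
There is a smooth $Z$ on $\R$, with non-explosive diffusion, such that
$\int|\partial_yp_T(x,y)|\,dy=\infty$ for all $x$ and $T$. Consequently no
integrable $Y_T$ satisfies \eqref{eq:F} for all compactly supported $V$.
\end{prop}

\begin{proof}
Let $\varrho(y)=2+\sin(e^{y^4})$ and $Z=\varrho'/\varrho$. In the bi-Lipschitz
coordinate $s=\int_0^y\varrho$ we have $L=\partial_s(\varrho^2\partial_s)$,
which is uniformly elliptic and in divergence form. So the diffusion does not
explode. Write $p_T(x,\cdot)=\varrho u$. Aronson's bound \cite{Aronson} gives
$u(y)\ge C^{-1}e^{-Cy^2}$. Also $u'\in L^2$, since $u$ lies in the domain of
the Dirichlet form. Therefore
\[
\int_j^{j+1}|(\varrho u)'|\ge C^{-1}e^{-C(j+1)^2}\int_j^{j+1}|\varrho'|
-3\|u'\|_{L^2}\longrightarrow\infty .
\]
An integrable weight would give $\int|\partial_yp_T|\,dy\le\frac12\E|Y_T|$.
\end{proof}

\subsection{The divergence of the drift}

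For $Z=-\nabla U$ on $\R^n$, the condition $\SR\ge K$ reads $\nabla^2U\le-K$.
Altschuler and Chewi \cite[Section~1]{AC} ask whether this bound alone implies
their sharp shift-Harnack inequality. It does not, and for the same reason
Corollary~\ref{cor:harnack} cannot hold with constants independent of
$\omega$.

\begin{prop}
Let $q>1$. There is no constant $C$ such that
\[
(P_Tf)^q\le C\,P_T\big(f^q(\,\cdot-4)\big)
\]
for all $T\in[1,2]$, all bounded measurable $f\ge0$ and all bounded smooth
drifts $Z$ on $\R$ with $Z'\ge0$.
\end{prop}

\begin{proof}
Let $Z=\lambda Z_1$ with $\lambda>0$, where $Z_1$ is smooth and
non-decreasing, vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. Take
$x=-1$ and $f=\one_{[-2,-1]}$. Paths which stay in $(-\infty,0)$ give
$P_Tf(x)\ge c_0>0$, uniformly in $\lambda$ and $T\in[1,2]$.

Choose a smooth $g$ with $g'\ge\one_{[2,3]}$ and $g'$ supported in $[1,4]$. By
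It\^o's formula,
\[
\lambda\int_0^2\P(X_t\in[2,3])\,dt\le2\|g\|_\infty+2\|g''\|_\infty .
\]
So for some $T\in[1,2]$ we have
$P_T(f^q(\,\cdot-4))(x)=\P(X_T\in[2,3])=O(1/\lambda)$. Let $\lambda\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} J.~M. Altschuler and S.~Chewi, \emph{Shifted composition II:
shift Harnack inequalities and curvature upper bounds}, arXiv:2401.00071.

\bibitem{Aronson} D.~G. Aronson, \emph{Bounds for the fundamental solution of
a parabolic equation}, Bull. Amer. Math. Soc. \textbf{73} (1967).

\bibitem{Bamler} R.~H. Bamler, \emph{Entropy and heat kernel bounds on a Ricci
flow background}, arXiv:2008.07093.

\bibitem{BB} R.~Ba\~nuelos and F.~Baudoin, \emph{Martingale transforms and
their projection operators on manifolds}, Potential Anal. \textbf{38} (2013).

\bibitem{Driver} B.~K. Driver, \emph{Integration by parts for heat kernel
measures revisited}, J. Math. Pures Appl. \textbf{76} (1997).

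\bibitem{DT} B.~K. Driver and A.~Thalmaier, \emph{Heat equation derivative
formulas for vector bundles}, J. Funct. Anal. \textbf{183} (2001).

\bibitem{EL} K.~D. Elworthy and X.-M. Li, \emph{Bismut type formulae for
differential forms}, C. R. Acad. Sci. Paris S\'er. I \textbf{327} (1998).

\bibitem{Grig95} A.~Grigor'yan, \emph{Upper bounds of derivatives of the heat
kernel on an arbitrary complete manifold}, J. Funct. Anal. \textbf{127}
(1995).

\bibitem{Grigbook} A.~Grigor'yan, \emph{Heat kernel and analysis on
manifolds}, Amer. Math. Soc., 2009.

\bibitem{Hajek} B.~Hajek, \emph{Mean stochastic comparison of diffusions},
Z. Wahrsch. Verw. Gebiete \textbf{68} (1985).

\bibitem{Koirala} R.~Koirala, \emph{Sharp Gaussian isoperimetry along a Ricci
flow}, arXiv:2605.21193.

\bibitem{Kotschwar} B.~Kotschwar, \emph{Hamilton's gradient estimate for the
heat kernel on complete manifolds}, Proc. Amer. Math. Soc. \textbf{135}
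(2007).

\bibitem{LW} P.~Li and J.~Wang, \emph{Complete manifolds with positive
spectrum, II}, J. Differential Geom. \textbf{62} (2002).

\bibitem{LY} P.~Li and S.-T. Yau, \emph{On the parabolic kernel of the
Schr\"odinger operator}, Acta Math. \textbf{156} (1986).

\bibitem{LZ} X.-D. Li and E.~Zhang, \emph{On the $W$-entropy and Shannon
entropy power on RCD$(K,N)$ and RCD$(K,n,N)$ spaces}, arXiv:2504.01864.

\bibitem{ANi} A.~Ni, \emph{Divergence-kernel formulas for scores of random
dynamical systems}, arXiv:2507.04035.

\bibitem{LNi} L.~Ni, \emph{The entropy formula for linear heat equation},
J. Geom. Anal. \textbf{14} (2004).

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and Brownian
motion}, 3rd ed., Springer, 1999.

\bibitem{Stam} A.~J. Stam, \emph{Some inequalities satisfied by the quantities
of information of Fisher and Shannon}, Inform. Control \textbf{2} (1959).

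\bibitem{Sturm} K.-T. Sturm, \emph{Heat kernel bounds on manifolds},
Math. Ann. \textbf{292} (1992).

\bibitem{Tashiro} Y.~Tashiro, \emph{Complete Riemannian manifolds and some
vector fields}, Trans. Amer. Math. Soc. \textbf{117} (1965).

\bibitem{Thalmaier} A.~Thalmaier, \emph{On the differentiation of heat
semigroups and Poisson integrals}, Stochastics Stochastics Rep. \textbf{61}
(1997).

\bibitem{TT} A.~Thalmaier and J.~Thompson, \emph{Derivative and divergence
formulae for diffusion semigroups}, Ann. Probab. \textbf{47} (2019), 743--773.
Numbering as in arXiv:1701.03625.

\bibitem{TW} A.~Thalmaier and F.-Y. Wang, \emph{Gradient estimates for
harmonic functions on regular domains in Riemannian manifolds},
J. Funct. Anal. \textbf{155} (1998).

\bibitem{Thompson} J.~Thompson, \emph{Derivatives of Feynman--Kac semigroups},
arXiv:1611.04373.

\bibitem{Wang} F.-Y. Wang, \emph{Integration by parts formula and shift
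Harnack inequality for stochastic equations}, Ann. Probab. \textbf{42} (2014),
994--1019.

\bibitem{Wangbook} F.-Y. Wang, \emph{Analysis for diffusion processes on
Riemannian manifolds}, World Scientific, 2014.

\end{thebibliography}

\end{document}
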